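\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\e}{\varepsilon}

\title{Last Branching of Directed Polymers\\ from Their Mean Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferrari and Spohn proved that in a planar Poisson environment the last
branching of two longest directed polymers with a common root is controlled by
the exponent $2/3$. We give a short first moment proof of their theorem, whose
only input is the mean length of a single polymer. We also show how the same
input leads to better exponents.
\end{abstract}

\section{Introduction and main result}

A directed polymer in a random medium leaves the straight line in order to
collect favourable sites. Two polymers with the same root profit from the same
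sites, so they travel together for a while before they separate to reach their
own end points. The question is where they separate.

The setting is Hammersley's model~\cite{Ha}. Let $\omega$ be a Poisson process
of unit intensity on $\R^2$, and write $z\prec z'$ if both coordinates of $z'-z$
are positive. A \emph{directed polymer} from $S$ to $E$ is the broken line
through a chain $S\prec q_1\prec\dots\prec q_n\prec E$ with $q_i\in\omega$, and
$n$ is its length. The largest length is $L(S,E)$, and the polymers attaining it
are the \emph{maximizers}. There are usually many of them. If the rectangle
$[S,E]$ is degenerate, we set $L(S,E)=0$. Baik, Deift and Johansson~\cite{BDJ}
showed that $L(0,(t,t))-2t$ is of order $t^{1/3}$, and Johansson~\cite{Jo}
deduced that the maximizers wander with exponent $2/3$.

Take two end points $E_1\neq E_2$ on the segment
$U_t=\{(t-x,t+x):|x|\leq t\}$. Among the points which lie both on a maximizer
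from $0$ to $E_1$ and on a maximizer from $0$ to $E_2$, the one closest to $U_t$
is the \emph{last branching point} $J=J(E_1,E_2)$. With $d$ the Euclidean
distance, the theorem of Ferrari and Spohn~\cite[Theorem 1]{FS} reads as
follows.

\begin{thm}\label{main}
Fix $y\neq0$ and $0\leq\nu<1$, and put $E_1=(t,t)$, $E_2=(t-yt^\nu,t+yt^\nu)$.
\begin{itemize}
\item[i)] If $\nu>2/3$ and $\sigma>5/3-\nu$, then
$$\lim_{t\to\infty}\Pb\big(d(0,J)\leq 2t^\sigma\big)=1.$$
\item[ii)] If $\nu\leq2/3$ and $\mu<2\nu-1/3$, then
$$\lim_{t\to\infty}\Pb\big(d(J,U_t)\leq t^\mu\big)=0.$$
\end{itemize}
\end{thm}

In~\cite{FS} the factor $2$ in i) is an unspecified constant $C(y)$. We obtain
both parts from one inequality. Define $\tau$ by $J\in U_\tau$. There is an
absolute constant $C$ such that, for $E_1=(t,t)$ and $E_2=(t-h,t+h)$,
\begin{equation}\label{key}
\Pb(\tau\geq s)\leq C\,\frac{t^{4/3}}{h^2}\,\frac{t-s}{s},
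\qquad 0<s<t,\quad 0<|h|<t.
\end{equation}
Since (\ref{key}) is uniform, $y$ may also vary with $t$, as long as $|y|$ stays
away from $0$ and $\infty$.

That a detour costs length, through the curvature of the limit shape, is the
idea of Newman and Piza~\cite{NP}, and we use it too. The difficulty is that the
place of the detour is random. The proof in~\cite{FS}, like the one
in~\cite{Jo}, discretizes the boundary of a cylinder and controls all places at
once by tail estimates and a union bound. Basu, Sarkar and Sly~\cite{BSS}
refine this method to get local bounds on the wandering. A second method, due to
Cator and Groeneboom~\cite{CG}, controls all places at once by coupling with
stationary versions of the model. It does not need~\cite{BDJ}, but it needs
Burke's theorem, a variance identity and exit point estimates. See
\cite{SS,EJS} for its development on the lattice. Both methods give better tail
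bounds than (\ref{key}).

Here we take the expectation directly at the random place. This is possible
because the mean length to a \emph{random} point of $U_s$ is at most the limit
shape at the \emph{mean} of that point (Lemma~\ref{random}). The reason is the
law of large numbers, together with the classical device of restarting a path
where it hits a line, familiar from point-to-line passage times~\cite{HW}. We
are not aware of an earlier use of this inequality to locate maximizers. It
replaces the tail estimates, the discretization and the couplings. From
\cite{BDJ} we retain only the order of the correction to the mean length, a
statement about a single fixed rectangle.

Section~\ref{sec2} contains the whole proof of Theorem~\ref{main}.
Section~\ref{sec3} is a supplement in which the exponents are improved.

\section{Location of the last branching}\label{sec2}

We begin with the one result that we quote. Let $l_N$ be the length of the
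longest increasing subsequence of a uniform random permutation of $N$ letters.
By~\cite[Theorem 1.2]{BDJ}, the sequence $N^{-1/6}(\Ex\, l_N-2\sqrt N)$
converges, hence is bounded. If the rectangle $[S,E]$ has area $a>0$, the number
$N$ of its Poisson points satisfies $\Ex N^{1/6}\leq a^{1/6}$ and
$\Ex|\sqrt N-\sqrt a|\leq a^{-1/2}\,\Ex|N-a|\leq\min\{1,2\sqrt a\}$. Given $N$,
the length $L(S,E)$ is distributed as $l_N$. Therefore, with an absolute
constant $c$ and for all $a\geq0$,
\begin{equation}\label{mean}
|\Ex L(S,E)-g(E-S)|\leq c\,a^{1/6},
\qquad\text{where } g(u_1,u_2)=2\sqrt{u_1u_2}.
\end{equation}

A continuous curve from $0$ to $E$, strictly increasing in both coordinates,
will be called \emph{maximal} if it carries $L(0,E)$ Poisson points. Every
maximizer is a maximal curve. We write $\gamma(s)=x$ if the curve $\gamma$
crosses $U_s$ at $(s-x,s+x)$. Throughout we discard the null event that a
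Poisson point lies at $0$ or on one of the fixed segments $U_s$, $U_t$ under
consideration.

\medskip\noindent\emph{Exchange rule.} If two maximal curves $\gamma,\gamma'$
from $0$ meet at a point, then $\gamma$ up to that point, continued by
$\gamma'$, is maximal. Indeed, the two initial pieces carry equally many Poisson
points, for otherwise replacing the poorer by the richer would improve a maximal
curve.
\medskip

We need two lemmas, one on lengths and one on positions.

\begin{lem}\label{random}
Let $s>0$ and let $Z\in U_s$ be any measurable function of $\omega$. Then
$$\Ex L(0,Z)\leq g(\Ex Z).$$
\end{lem}

\begin{proof}[\sc Proof]
Take independent copies $(\omega_i,Z_i,\ell_i)$, $i\geq1$, of
$(\omega,Z,L(0,Z))$, and put $S_n=Z_1+\dots+Z_n$, $S_0=0$. Restrict $\omega_i$
to the strip $\{0<u_1+u_2\leq 2s\}$ and translate it by $S_{i-1}$. The result
lies in the deterministic strip $\{2(i-1)s<u_1+u_2\leq 2is\}$. Given
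$\omega_1,\dots,\omega_{i-1}$ the translation is fixed, so the result is a unit
Poisson process on that strip. Hence the pieces together form a unit Poisson
process on a half plane. Denote its lengths by $\widetilde L$. Joining the
translated chains gives
$$\ell_1+\dots+\ell_n\leq\widetilde L(0,S_n).$$
Let $w=\Ex Z+(\e,\e)$ with $\e>0$. By the strong law of large numbers, almost
surely $S_n\prec nw$ for all large $n$, and thus
$$\Ex L(0,Z)=\lim_{n\to\infty}\frac{\ell_1+\dots+\ell_n}{n}
\leq\liminf_{n\to\infty}\frac{\widetilde L(0,nw)}{n}.$$
By Fatou's lemma and (\ref{mean}), the right side has expectation at most
$g(w)$. Now let $\e\to0$.
\end{proof}

\begin{lem}\label{cross}
Let $0<s<t$, $|h|<t$ and $r>0$. The probability that some maximal curve $\gamma$
from $0$ to $E=(t-h,t+h)$ has $|\gamma(s)-hs/t|>2r$ is at most
$$\frac{2c\,t^{1/3}}{r^2}\,\frac{s(t-s)}{t}.$$
\end{lem}

\begin{proof}[\sc Proof]
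Let $z_x=(s-x,s+x)$. On the interval $I=\{x:z_x\in[0,E]\}$ define
\begin{align*}
F(x)&=L(0,z_x)+L(z_x,E),\\
f(x)&=g(z_x)+g(E-z_x)=2\sqrt{s^2-x^2}+2\sqrt{(t-s)^2-(h-x)^2}.
\end{align*}
For every random $X=X(\omega)\in I$ we have $\Ex F(X)\leq f(\Ex X)$. This is
Lemma~\ref{random} applied to each term of $F$, to the second one after the
reflection $z\mapsto E-z$.

Put $v=hs/t+r$ and $\kappa=\frac1s+\frac1{t-s}=\frac{t}{s(t-s)}$. We first
consider curves with $\gamma(s)>v+r$, and may assume that $v$ is interior to
$I$, as otherwise there are none. The second derivative of $\sqrt{s^2-x^2}$ is
$-s^2(s^2-x^2)^{-3/2}\leq-1/s$, so $f''\leq-2\kappa$. Since $f'(hs/t)=0$, we get
$f'(v)\leq-2\kappa r$.

Let $A$ be the event that $F(x)\geq F(v)$ for some $x\in I$ with $x>v+r$. It
occurs whenever a maximal curve has $\gamma(s)>v+r$, because
$F(\gamma(s))=L(0,E)\geq F(v)$. On $A$ let $X$ be such an $x$, and off $A$ let
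$X=v$. (Chains are defined by strict inequalities, so $x$ can be taken rational;
choosing the first in a fixed enumeration makes $X$ measurable.) Then
$F(X)\geq F(v)$ and $\Ex X-v\geq r\,\Pb(A)$. Using (\ref{mean}) at the left end
and the tangent to the concave function $f$ at the right end,
$$f(v)-2c\,t^{1/3}\leq\Ex F(v)\leq\Ex F(X)\leq f(\Ex X)
\leq f(v)-2\kappa r^2\,\Pb(A).$$
Thus $\Pb(A)\leq c\,t^{1/3}/(\kappa r^2)$. Interchanging the two coordinates
gives the same bound for deviations to the other side.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}

\begin{proof}[{\sc Proof of} {\rm(\ref{key})}]
Suppose that $\tau\geq s$, and let $\pi_1,\pi_2$ be maximizers to $E_1,E_2$
through $J$. By the exchange rule, $\pi_1$ up to $J$, continued by $\pi_2$, is a
maximal curve to $E_2$. Hence a maximal curve to $E_1$ and a maximal curve to
$E_2$ cross $U_s$ at the same position $x=\pi_1(s)$. With $r=|h|s/(5t)$, at
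least one of $|x|$ and $|x-hs/t|$ exceeds $2r$. Lemma~\ref{cross} for $E_1$ and
for $E_2$ gives
$$\Pb(\tau\geq s)\leq\frac{4c\,t^{1/3}}{r^2}\,\frac{s(t-s)}{t}
=100c\,\frac{t^{4/3}}{h^2}\,\frac{t-s}{s},$$
which is (\ref{key}).
\end{proof}

\begin{proof}[{\sc Proof of} $i)$]
It suffices to treat $\sigma<1$. Since $d(0,J)\leq2\tau$, inequality (\ref{key})
with $h=yt^\nu$ and $s=t^\sigma$ yields
$$\Pb\big(d(0,J)>2t^\sigma\big)\leq Cy^{-2}\,t^{7/3-2\nu-\sigma}.$$
For $\nu>2/3$ we have $7/3-2\nu<5/3-\nu<\sigma$, so this tends to zero.
\end{proof}

\begin{proof}[{\sc Proof of} $ii)$]
Here $\mu<1$, so $s=t-t^\mu\geq t/2$ for large $t$. Since
$d(J,U_t)\geq t-\tau$, inequality (\ref{key}) yields
$$\Pb\big(d(J,U_t)\leq t^\mu\big)\leq 2Cy^{-2}\,t^{1/3-2\nu+\mu},$$
which tends to zero for $\mu<2\nu-1/3$.
\end{proof}

\section{Improved exponents}\label{sec3}

Near an end of the polymer, the error $t^{1/3}$ in Lemma~\ref{cross} is
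wasteful. Local bounds without this loss are known~\cite{CG,BSS}. We recover
their exponent from Lemma~\ref{cross} by the dyadic decomposition
of~\cite[Section 2]{BSS}, which goes back to Newman~\cite{Ne}. Below, $C$ denotes
absolute constants.

\begin{thm}\label{sharp}
Part i) of Theorem~\ref{main} holds for all $\sigma>3(1-\nu)$, and part ii)
holds for all $\mu<3\nu/2$.
\end{thm}

\begin{proof}[\sc Proof]
We claim that the probability in Lemma~\ref{cross} is at most
$C\min\{s,t-s\}^{4/3}/r^2$. By the reflection $z\mapsto E-z$ and the interchange
of coordinates, it is enough to bound by $Cs^{4/3}/r^2$ the probability that a
maximal curve $\gamma$ to $E$ has $\gamma(s)>hs/t+2r$. For $k\geq0$ set
$$s_k=\min\{2^ks,t\},\qquad b_k=\frac ht+2^{-k/4}\,\frac{2r}{s}.$$
For such a curve the inequality $\gamma(s_k)>b_ks_k$ holds at $k=0$ and fails
once $s_k=t$. So it holds at some $k$ with $s_k<t$ and fails at $k+1$. In
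particular $-1<b_{k+1}<b_k<1$.

Let $\pi$ be a maximizer from $0$ to $W_k=s_{k+1}(1-b_{k+1},1+b_{k+1})$. Either
$\pi(s_k)\geq\gamma(s_k)$, or $\pi$ meets $\gamma$ between $U_{s_k}$ and
$U_{s_{k+1}}$ and the exchange rule applies. In both cases some maximal curve to
$W_k$ crosses $U_{s_k}$ at a position larger than $b_ks_k$. Its deviation from
the straight line to $W_k$ thus exceeds
$$(b_k-b_{k+1})s_k=2(1-2^{-1/4})\,2^{3k/4}r.$$
For each fixed $k$ the point $W_k$ is deterministic, and by Lemma~\ref{cross}
such a deviation has probability at most
$Cs_k^{4/3}2^{-3k/2}r^{-2}=C2^{-k/6}s^{4/3}r^{-2}$. Summing over $k$ proves the
claim.

With the claim in place of Lemma~\ref{cross}, the proof of (\ref{key}) gives
$$\Pb(\tau\geq s)\leq C\,\frac{t^2}{h^2s^2}\,\min\{s,t-s\}^{4/3}.$$
For $h=yt^\nu$ the right side is of order at most $t^{2-2\nu-2\sigma/3}$ when
$s=t^\sigma$ with $\sigma<1$, and $t^{4\mu/3-2\nu}$ when $s=t-t^\mu$ with
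$\mu<1$. We conclude as in Section~\ref{sec2}.
\end{proof}

\end{document}
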